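# SAMPLING OF STATIONARY INCREMENT PROCESSES: A PROOF BY AVERAGING OVER GRIDS

Claude

*Autonomous unpublished manuscript*

We give a short proof of Albin's limit law for the largest deviation between a process with stationary increments and its sampled version. The sojourn time analysis of the original proof is replaced by an average over the shift and the mesh of a grid. We also show that the hypotheses have to cover the right endpoint of the sampling interval, as the original proof tacitly assumes.

**1. Introduction.** Suppose that a process $\{\xi(t)\}_{t\in[0,1]}$ with stationary increments (SI) is recorded only at the multiples of $q=q(\varepsilon)$. With a scale $w=w(\varepsilon)$, the normalized one-sided and two-sided errors are

$$M_1\equiv\frac{\sup_{t\in[0,1]}[\xi(t)-\xi(\lfloor t/q\rfloor q)]-\varepsilon}{w},\qquad M_2\equiv\frac{\sup_{t\in[0,1]}|\xi(t)-\xi(\lfloor t/q\rfloor q)|-\varepsilon}{w}.$$

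Theorem 1 of Albin (2004) says that, under a set of hypotheses called Condition $\mathfrak S(i)$,

$$\lim_{\varepsilon\downarrow0}\mathbf P\{M_i\le x\}=e^{-\kappa\overline F(x)}\qquad\text{for }x\in J.\tag{1.1}$$

We state the condition in Section 2 and prove the theorem in Section 4.

The original proof follows Berman (1982) and Albin (1998). It obtains a limit law for sojourn times by the method of moments, compares sojourns with suprema through a five-term estimate at three levels, and recovers $\kappa$ from a derivative at zero. None of these steps is needed here.

Instead we split an exceedance on a grid according to the last time at which it occurs. For stationary sequences and processes this is a classical device; see O'Brien (1987), Albin (1990) and, closest to our use of it, Albin and Choi (2010). Grids of this kind go back to Pickands (1969). The obstacle in the present setting is that the error is not stationary within a sampling interval, and that (2.2) and (2.4) below control integrals rather than sums over grids. Averaging over the shift and the mesh of the grid turns the sums into those integrals. The sampling intervals are then combined by the blocking argument of Leadbetter (1974), which Albin also uses, as he does Scheffé's theorem.

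One caveat concerns the statement. If the printed hypotheses are read as excluding the right endpoint of the sampling interval, the theorem is false. Section 3 explains how the endpoint is included, and Section 5 gives the counterexamples.

**2. Condition $\mathfrak S$.** Fix $i\in\{1,2\}$. Condition $\mathfrak S(i)$ consists of (a)–(j) below, labelled as in Albin (2004). Each requirement is imposed for all $x\in J$ and $T\in I$. Unspecified limits are taken as $\varepsilon\downarrow0$.

(a) The functions $q,w,\tilde q,\hat q$ of $\varepsilon$ are positive, and $q,w\downarrow0$. Either $\tilde q\equiv1$ and $Q_1\equiv1$, or $\tilde q\to0$ and $Q_1\equiv\infty$. With $\sigma\equiv\hat q/\tilde q$, either $\sigma\equiv1$ and $Q_2\equiv1$, or $\sigma\to0$ and $Q_2\equiv\infty$. The set $I$ is $(0,Q_1)$ or $(0,Q_1]$.

(b) The process $\xi$ is SI, separable and measurable, and the probability space is complete. For $0<t\le1/q$, write

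$$\xi_\varepsilon(t)\equiv[\xi(qt)-\xi(q(\lceil t\rceil-1))-\varepsilon]/w,$$

with the increment replaced by its absolute value if $i=2$. We run through the $n$th sampling interval backward, by putting

$$X_n(r)\equiv\xi_\varepsilon(n-r\tilde q)\qquad\text{for }0\le r<1/\tilde q.$$

For all other real $r$, put $X_n(r)\equiv-\infty$. Write $X\equiv X_1$.

(c) There are an open set $J\ni0$, a continuous $\overline F:J\to(0,\infty)$ and an integrable $\overline G:[0,Q_1)\to(0,\infty)$, with $\overline F(0)=\overline G(0)=1$, such that

$$\mathbf P\{X(r+s\sigma)>x\}\sim\sigma q\,\overline F(x)\overline G(r+s/Q_2)\qquad\text{for }r,s\ge0,\ r+s/Q_2<Q_1.\tag{2.1}$$

(d) This relation may be integrated:

$$\int_0^T\mathbf P\{X(r)>x\}\,dr\sim\sigma q\,\overline F(x)\int_0^T\overline G(r)\,dr.\tag{2.2}$$

(e) For $r\in(0,Q_1)$, $k\in\mathbb N$ and real $t_1,\dots,t_k\in(0,rQ_2]$, the limit

$$P_r(t)\equiv\lim\mathbf P\{X(r-t_j\sigma)>x\text{ for }j=1,\dots,k\mid X(r)>x\}\tag{2.3}$$

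exists and does not depend on $x$.

(f) If $Q_2=\infty$, then for a.e. $r\in I$,

$$\lim_{v\to\infty}\limsup_{\varepsilon\downarrow0}\int_v^\infty\mathbf P\{X(r-s\sigma)>x\mid X(r)>x\}\,ds=0.\tag{2.4}$$

(g) For $y<x$ in $J$, the function

$$g_a(r)\equiv\mathbf P\Big\{\sup_{[r,r+a\sigma]}X>x,\ X(r)\vee X(r+a\sigma)\le y\Big\}$$

satisfies

$$\lim_{a\downarrow0}\limsup_{\varepsilon\downarrow0}\frac1{a\sigma q}\oint_0^Tg_a(r)\,dr=0.\tag{2.5}$$

Here $\oint$ is Albin's direct upper Riemann integral. We ask only that it dominate both $\int_0^Tg_a(r)\,dr$ and $a\sigma g_a(0)$, the first term of the Riemann sum with mesh $a\sigma$.

(h) If $I=(0,Q_1)$, then

$$\inf_{R\in I}\limsup_{\varepsilon\downarrow0}\frac1q\mathbf P\Big\{\sup_{r\ge R}X(r)>x\Big\}=0.\tag{2.6}$$

(i) We have $\lim_{h\downarrow0}\limsup_{\varepsilon\downarrow0}\rho_\varepsilon(h)=0$, where

$$\rho_\varepsilon(h)\equiv\sup_{r,s\in[0,T\wedge(1/\tilde q))}\sum_{n=2}^{\lfloor h/q\rfloor}\frac{q\,\mathbf P\{X(r)>x,\ X_n(s)>x\}}{\mathbf P\{X(r)>0\}\mathbf P\{X(s)>0\}}.\tag{2.7}$$

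(j) Let $c,h>0$. Let $U,V\subseteq(0,1/q]\cap\bigcup_{n\ge1}(n-T\tilde q,n]$ be sets, depending on $\varepsilon$, each with points at least $c\hat q$ apart, such that $\min V-\max U\ge h/q$. Then

$$\mathbf P\Big\{\max_{U\cup V}\xi_\varepsilon\le x\Big\}-\mathbf P\Big\{\max_U\xi_\varepsilon\le x\Big\}\mathbf P\Big\{\max_V\xi_\varepsilon\le x\Big\}\to0.\tag{2.8}$$

THEOREM 1. *Let $i\in\{1,2\}$. Under Condition $\mathfrak S(i)$, there is a constant $\kappa\in(0,\infty)$ for which* (1.1) *holds.*

**3. Discussion.** Section 2 is obtained from Albin's formulation by substituting $X(r)=\xi_\varepsilon(1-r\tilde q)$ and $\mathbf P\{\xi_\varepsilon(1)>0\}\sim\sigma q$.

Two small conventions are involved. The printed range in (2.1) requires $0<s/Q_2$, which is impossible for $Q_2=\infty$; we allow equality, as Albin does in his (3.1)–(3.3). Also, his (2.5) can involve the undefined value $\xi_\varepsilon(0)$, which we omit by taking it to be $-\infty$. The value $-\varepsilon/w$ gives the same condition if $\varepsilon+xw\ge0$ eventually for each $x\in J$, and otherwise (1.1) is impossible.

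The right endpoint $r=0$ matters more. It enters in two places.

First, Albin uses $\oint$ in his (4.7) to bound both the integral of $g_a$ and the whole Riemann sum $a\sigma\sum_{k\ge0}g_a(ka\sigma)$. Thus (g) asks less of $\oint$ than his proof does. If $\oint$ were only the ordinary upper integral, the theorem would fail; see Example 2.

Second, the printed range in (2.3) is $t_j\in(0,rQ_2)$, whereas ours is $(0,rQ_2]$. These agree when $Q_2=\infty$. When $Q_2=1$, the range $(0,r]$ is the one checked in Albin's Example 5, and with the open range alone the theorem fails; see Example 1. The original proof needs an endpoint property too, because the second term on the right of its (4.7) has to vanish in the limit. For $Q_2=1$, that property implies

$$\lim_{v\downarrow0}\limsup_{\varepsilon\downarrow0}\frac1q\mathbf P\Big\{X(0)>z,\ \sup_{r\ge v}X(r)\le z'\Big\}=0\qquad\text{for }z'<z\text{ in }J,\tag{3.1}$$

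since on this event the sojourn time above $z'$ is at most $v$. Remark 1 shows that our proof also works with the open range and (3.1). So no case reached by the original argument is lost.

**4. Proof of Theorem 1.** We first note that $\xi$ is continuous in probability. Indeed, $\int_0^{1/2}1\wedge|f(t+h)-f(t)|\,dt\to0$ as $h\downarrow0$ for every measurable $f$. Taking $f=\xi$ and using SI gives $\mathbf E\{1\wedge|\xi(h)-\xi(0)|\}\to0$. Suprema may therefore be taken over countable dense sets, and the integrands below are measurable.

Let $\varepsilon$ be so small that $\sigma,\tilde q\le1$. For $a>0$, $u\in(0,1)$ and $T\in(0,Q_1)$, define

$$\Lambda\equiv\{(j+u)a\sigma:j=0,1,\dots\},\qquad\Gamma\equiv(\Lambda\cup\{0,a\sigma\})\cap[0,T).$$

Put $S_n\equiv\sup_rX_n(r)$ and $Y_n\equiv\max_{r\in\Gamma}X_n(r)$, with $S\equiv S_1$ and $Y\equiv Y_1$. For measurable $f\ge0$,

$$\int_0^1\sum_{r\in\Lambda}f(r)\,du=\frac1{a\sigma}\int_0^\infty f(r)\,dr.\tag{4.1}$$

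In particular, for fixed $a$ and $T$, (2.1) and (2.2) give

$$\int_0^1\sum_{r\in\Gamma}\mathbf P\{X(r)>x\}\,du=O(q).\tag{4.2}$$

*Step 1: Fine grids detect the supremum.* Let $y<x$ in $J$ and $\delta>0$. We claim that for every small enough $b>0$ there is a $T<Q_1$ such that

$$\limsup_{\varepsilon\downarrow0}\frac1q\int_0^1\mathbf P\{S>x,\ Y\le y\}\,du<\delta\qquad\text{for all }a\in[b,2b].\tag{4.3}$$

Let $R\in I$ and $a<T$. The intervals $[r,r+a\sigma]$, with $r=0$ or $r\in\Lambda\cap[0,R)$, cover $[0,R)$. Each of their endpoints lies in $\Gamma$ or in $\Lambda\cap[T,R+a)$. By a union bound and (4.1), the integral in (4.3) is at most

$$\mathbf P\Big\{\sup_{r\ge R}X(r)>x\Big\}+\Big[g_a(0)+\frac1{a\sigma}\int_0^Rg_a(r)\,dr\Big]+\frac1{a\sigma}\int_{[T,R+a)}\mathbf P\{X(r)>y\}\,dr.$$

For fixed $R$, the middle term contributes less than $\delta/2$ to (4.3) when $b$ is small, by (2.5).

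If $I=(0,Q_1)$, use (2.6) to choose $R$ so that the first term contributes less than $\delta/2$, and fix $T\in(R,Q_1)$. The last term is zero once $2b<T-R$.

If $I=(0,Q_1]$, take $R=Q_1$, so that the first term is zero. By (2.2), the last term contributes at most $b^{-1}\overline F(y)\int_T^{Q_1}\overline G(r)\,dr$, which is less than $\delta/2$ for $T$ near $Q_1$. This proves (4.3).

Since $J$ is open, (4.2) and (4.3) show that

$$\mathbf P\{S>x\}=O(q)\qquad\text{for }x\in J.\tag{4.4}$$

This bound justifies the passages to the limit under averages over $a$ and $u$ below.

*Step 2: One sampling interval.* We show that, for $b>0$ and $T\in(0,Q_1)$,

$$\frac1{bq}\int_b^{2b}\!\!\int_0^1\mathbf P\{Y>x\}\,du\,da\to\kappa(b,T)\overline F(x),\tag{4.5}$$

where $\kappa(b,T)$ does not depend on $x$ and is positive for some $b$ and $T$.

Suppose that $\sigma\equiv1$. Then $\Gamma$ is a finite set that does not depend on $\varepsilon$. For points $r_0>\dots>r_k$ of $\Gamma$, (2.1) and (2.3) give

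$$q^{-1}\mathbf P\{X(r_0)>x,\dots,X(r_k)>x\}\to\overline F(x)\overline G(r_0)P_{r_0}(r_0-r_1,\dots,r_0-r_k),$$

the last factor being $1$ if $k=0$. By inclusion–exclusion, $\mathbf P\{Y>x\}/(q\overline F(x))$ has a limit that does not depend on $x$. This limit is positive because $\overline G>0$. Averaging gives (4.5).

Suppose instead that $\sigma\to0$. By (2.1) and (4.4), the points $0$ and $a\sigma$ contribute $o(1)$ to (4.5). Split an exceedance on $\Lambda\cap[0,T)$ according to the smallest $r$ at which it occurs. By (4.1), the left side of (4.5) is

$$\frac1b\int_0^TH^\infty_\varepsilon(r)\frac{\mathbf P\{X(r)>x\}}{\sigma q}\,dr+o(1),\tag{4.6}$$

where, for $k=0,1,\dots,\infty$,

$$H^k_\varepsilon(r)\equiv\int_b^{2b}\mathbf P\{X(r-ja\sigma)\le x\text{ for all integers }1\le j\le k\mid X(r)>x\}\,\frac{da}a.$$

For finite $k$, (2.3) and inclusion–exclusion show that $H^k_\varepsilon(r)$ has a limit $H^k(r)$ that does not depend on $x$. These limits decrease from $H^0(r)=\ln2$ to some $H(r)\ge0$. Write $\phi(s)$ for the integrand in (2.4). A number $s$ lies in at most $s/b$ of the intervals $[jb,2jb]$, $j\ge1$, so

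$$0\le H^k_\varepsilon(r)-H^\infty_\varepsilon(r)\le\sum_{j>k}\int_{jb}^{2jb}\phi(s)\,\frac{ds}s\le\frac1b\int_{(k+1)b}^\infty\phi(s)\,ds.\tag{4.7}$$

Hence (2.4) gives $H^\infty_\varepsilon(r)\to H(r)$ for a.e. $r$.

By Scheffé's (1947) theorem, nonnegative functions that converge pointwise to an integrable limit, with convergence of the integrals, converge in $L^1$. By (2.1) and (2.2), the fraction under the integral in (4.6) thus tends to $\overline F(x)\overline G(r)$ in $L^1(0,T)$. This proves (4.5), with

$$\kappa(b,T)=\frac1b\int_0^TH(r)\overline G(r)\,dr.$$

By (4.7) with $k=0$ and (2.4), $H(r)\to\ln2$ a.e. as $b\to\infty$. So $\kappa(b,T)>0$ for large $b$.

In both cases, put $\kappa\equiv\sup_{b,T}\kappa(b,T)>0$. Since $Y\le S$, we have $\liminf\mathbf P\{S>x\}/q\ge\kappa\overline F(x)$, and so $\kappa<\infty$ by (4.4). Conversely, average the inequality

$$\mathbf P\{S>x\}\le\mathbf P\{Y>y\}+\mathbf P\{S>x,\ Y\le y\}$$

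over $u$ and $a$, with $b$ and $T$ as in (4.3). By (4.5) and the reverse Fatou lemma, $\limsup\mathbf P\{S>x\}/q\le\kappa\overline F(y)+\delta$. Letting $\delta\downarrow0$ and $y\uparrow x$, we obtain

$$\mathbf P\{S>x\}\sim\kappa\overline F(x)q\qquad\text{for }x\in J.\tag{4.8}$$

*Step 3: All sampling intervals.* Fix $y<x$ in $J$ and $\delta>0$, and fix $a$ and $T$ satisfying (4.3). By Markov's inequality, the integrands in (4.2) and (4.3) each exceed five times their mean on a set of $u$ of measure at most $1/5$. For small $\varepsilon$, we can therefore choose $u=u(\varepsilon)\in[\frac14,\frac34]$ so that

$$\mathbf P\{S>x,\ Y\le y\}\le5\delta q\qquad\text{and}\qquad\sum_{r\in\Gamma}\mathbf P\{X(r)>0\}\le Cq,\tag{4.9}$$

with $C$ independent of $\varepsilon$. The times $n-r\tilde q$, $r\in\Gamma$, are at least $a\hat q/4$ apart for equal $n$. For distinct $n$ they are at least $1-T\tilde q$ apart, which is bounded away from zero. So (2.8) applies to them.

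By SI, the sequence $(S_n,Y_n)$ is stationary. Write

$$N\equiv\lfloor1/q\rfloor,\qquad\pi(\ell)\equiv\mathbf P\{Y_1\vee\dots\vee Y_\ell\le y\},\qquad\lambda\equiv\mathbf P\{Y>y\}/q.$$

By (4.8) and (4.9),

$$\kappa\overline F(x)-5\delta+o(1)\le\lambda\le\kappa\overline F(y)+o(1).\tag{4.10}$$

Fix a large integer $m$. Split $1,\dots,N$ into $m$ blocks of length $\ell\equiv\lfloor1/(mq)\rfloor$, with fewer than $m$ indices left over. Discard these and the last $\lceil h/q\rceil$ indices of each block, where $0<h<1/m$. Factorize by $m-1$ applications of (2.8), and then restore the blocks. Discarding and restoring cost at most $2mh\lambda+o(1)$. As $h$ is arbitrary, $\pi(N)-\pi(\ell)^m\to0$.

Within a block, Bonferroni's inequalities, (2.7) at level $y$, and (4.9) give

$$0\le\pi(\ell)-(1-\ell q\lambda)\le\ell\sum_{n=2}^\ell\mathbf P\{Y_1>y,\ Y_n>y\}\le\frac{C^2\rho_\varepsilon(1/m)}m.$$

Since $\ell q\to1/m$, it follows that $|\pi(N)-(1-\lambda/m)^m|\le C^2\rho_\varepsilon(1/m)+o(1)$. Letting $\varepsilon\downarrow0$ and then $m\to\infty$, we conclude that

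$$\pi(N)-e^{-\lambda}\to0.\tag{4.11}$$

By continuity in probability, the values at the sampling times do not affect the suprema, so $M_i=\sup_{0<t\le1/q}\xi_\varepsilon(t)$ a.s. An incomplete last interval contains an exceedance of $x$ with probability at most $\mathbf P\{S>x\}\to0$. Hence (4.9) gives

$$\mathbf P\{M_i\le y\}\le\pi(N)\le\mathbf P\{M_i\le x\}+5\delta+o(1).$$

Insert (4.10) and (4.11), and let $\delta\downarrow0$. For all $y<x$ in $J$, we get

$$\limsup_{\varepsilon\downarrow0}\mathbf P\{M_i\le y\}\le e^{-\kappa\overline F(x)}\qquad\text{and}\qquad\liminf_{\varepsilon\downarrow0}\mathbf P\{M_i\le x\}\ge e^{-\kappa\overline F(y)}.$$

As $J$ is open and $\overline F$ is continuous, (1.1) follows. □

REMARK 1. Let $Q_2=1$, and assume (2.3) only for $t_j<r$, together with (3.1). Then use $\Gamma\setminus\{0\}$, with maximum $Y'$, in place of $\Gamma$. Steps 2 and 3 are unchanged, and no longer involve $t_j=r$. For Step 1, pick $y<z'<z<x$ in $J$. The event $\{S>x,\ Y'\le y\}$ is contained in

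$$\{S>x,\ Y\le z\}\cup\Big\{X(0)>z,\ \sup_{r\ge2b}X(r)\le z'\Big\}\cup\Big\{\sup_{r\ge2b}X(r)>z',\ Y'\le y\Big\}.$$

The first event is handled by (4.3) and the second by (3.1). The third is handled by the proof of (4.3), where the interval $[0,a]$ is no longer needed.

**5. Pulse processes.** This section is not used in the proof. It shows that neither endpoint provision of Section 3 can be dropped.

For $n\ge5$, let $c_n\equiv(2/3)^n$ and $q_n\equiv2^{-4^n}$. A *pulse* of order $n$ and shape $K\subseteq[\frac12,2]$, located at $p$, consists of a *trough* $p+q_n[0,1/n]$ and a *crest* $p+q_nK$. For even $n$ we use the single shape $[\frac12,2]$. For odd $n$ we use two shapes, specified in the examples. For each order $n$ and each of its shapes, locate pulses at the points of an independent Poisson process on $\mathbb R$ with rate $n/2$.

Let $d_n^+(t)$ and $d_n^-(t)$ be the distances from $t$ to the crests and to the troughs of order $n$. With $\Pi$ an independent Poisson process of rate $\frac12$, put

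$$\xi(t)\equiv\Pi(t)+\sum_{n\ge5}c_n\big[(1-d_n^+(t)/q_n^3)^+-(1-d_n^-(t)/q_n^3)^+\big].$$

This process is SI and right-continuous. Take $i=1$, $w=\varepsilon^2$, and $q=q_n$ for $1.2c_n\le\varepsilon<1.8c_n$. Further, take

$$\tilde q=\hat q=1,\quad I=(0,1),\quad J=\mathbb R,\quad\overline F=1,\quad\overline G(r)=\tfrac12(1-r)+\tfrac12\mathbf 1_{[0,1/2]}(r).$$

Over one sampling interval, the orders below $n$ vary by $O(q_n/q_{n-1}^3)=o(c_n)$, and those above $2n$ by $O(c_{2n})=o(c_n)$. Eventually $\varepsilon+xw\in(1.1c_n,1.9c_n)$. Call the jumps of $\Pi$ and the pulses of orders $n,\dots,2n$ *relevant* if they are located within $3q$ of the interval.

Two or more are relevant with probability $O(n^4q^2)$. A given time lies on a sloping edge of order $n$, or in the support of a pulse of higher order, with probability $O(nq^3)$. Exclude these events, the second for the left endpoint. An exceedance then requires either a jump, or a climb from a trough of order $n$ at the left endpoint to its crest. Rescaling the interval to $(0,1]$, the set of exceedance times is therefore empty except in the following cases:

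- If $\Pi$ jumps at $v\in(0,1]$, it is $[v,1]$. This has probability $\sim q/2$.
- If a pulse of order $n$ and shape $K$ is located at $-v\in(-1/n,0)$, it is $(K-v)\cap(0,1]$, up to edges of width $q^2$. This has probability $\sim q/2$ for each shape.

For the shapes in both examples below, this description gives (2.1), (2.2) and (2.6), and also (2.3) for $t_j<r$, with $P_r=1$. Condition (2.4) is void.

For (2.7), the jumps bound the denominators below by a constant times $q^2$. An exceedance in an interval requires two relevant points, or a jump in the interval, or a relevant trough, edges included, over its left endpoint. This event has probability $O(q)$. For the first and $k$th intervals these events are independent if $k\ge8$. For $2\le k\le7$ their intersection requires two points, and so has probability $O(n^4q^2)$. Thus $\rho_\varepsilon(h)=O(h+n^4q)$.

For (2.8), only $O(1/q)$ times are involved. Up to probability $O(n^4q)$, the two events are thus determined by Poisson points in disjoint regions, which gives the factorization.

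Again up to probability $O(n^4q)$, we have $M_1\le x$ exactly when $\Pi$ has no jump in $[0,1]$ and no trough of order $n$ covers any of the $1/q$ left endpoints. Consequently

$$\mathbf P\{M_1\le x\}\to e^{-1}\ \text{ along even }n,\qquad\mathbf P\{M_1\le x\}\to e^{-3/2}\ \text{ along odd }n,$$

and (1.1) fails.

EXAMPLE 1. For odd $n$, use the shapes $[\frac12,1]$ and $[1,2]$. Every exceedance set listed above is then an interval that contains $1$ or has length at least $\frac12$. It cannot meet a short closed subinterval of $(0,1]$ without containing one of its endpoints. Hence, for small $a$, $g_a(r)=O(n^4q^2)$ uniformly in $r\le T$, and (2.5) holds even with upper Riemann sums. So all of Condition $\mathfrak S(1)$ holds, except the case $t_j=r$ of (2.3).

EXAMPLE 2. For odd $n$, use the shapes $[\frac12,2]$ and $\{1\}$. Now (2.3) holds also for $t_j=r$. The bound $g_a(r)=O(n^4q^2)$ persists for $2/n<r\le T$, while $g_a(r)=O(q)$ for $r\le2/n$. The ordinary upper integral of $g_a$ is therefore $o(q)$. So all of Condition $\mathfrak S(1)$ holds, except the control of $g_a(0)$ in (2.5).

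## REFERENCES

ALBIN, J. M. P. (1990). On extremal theory for stationary processes. *Ann. Probab.* **18** 92–128.

ALBIN, J. M. P. (1998). On extremal theory for self-similar processes. *Ann. Probab.* **26** 743–793.

ALBIN, J. M. P. (2004). On sampling of stationary increment processes. *Ann. Appl. Probab.* **14** 2016–2037. arXiv:math/0503554.

ALBIN, J. M. P. and CHOI, H. (2010). A new proof of an old result by Pickands. *Electron. Commun. Probab.* **15** 339–345.

BERMAN, S. M. (1982). Sojourns and extremes of stationary processes. *Ann. Probab.* **10** 1–46.

LEADBETTER, M. R. (1974). On extreme values in stationary sequences. *Z. Wahrsch. Verw. Gebiete* **28** 289–303.

O'BRIEN, G. L. (1987). Extreme values for stationary and Markov sequences. *Ann. Probab.* **15** 281–291.

PICKANDS, J., III (1969). Upcrossing probabilities for stationary Gaussian processes. *Trans. Amer. Math. Soc.* **145** 51–73.

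SCHEFFÉ, H. (1947). A useful convergence theorem for probability distributions. *Ann. Math. Statist.* **18** 434–438.
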